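# Chaotic Hamiltonians, random signs, and the limits of the random-matrix approach to wavefunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classically chaotic Hamiltonian is perturbed by $\delta x\,B$. We compare its local density of states (LDOS) with that of the random-matrix-theory (RMT) model obtained by randomizing the signs of the matrix elements of $B$. Cohen and Kottos concluded, from numerics on one quartic well, that this model fails beyond first-order perturbation theory. We determine the semiclassical limit of both profiles for every smooth weakly mixing system, for almost all eigenstates, and uniformly in $\delta x$. We prove that the RMT model fails in *every* such system, for *every* non-constant $B$: the profiles differ for all $\delta x/\hbar$ outside a discrete set. The model does give the correct first-order tails. When correlations are integrable, it gives the correct non-perturbative core exactly when the classical central limit theorem holds. Detailed quantal-classical correspondence (QCC) holds if and only if $\delta x\gg\hbar$.

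## I. Introduction

Take a chaotic Hamiltonian $\mathcal H_0$ and deform it by changing a parameter. In the eigenbasis of $\mathcal H_0$ the deformed Hamiltonian is
$$\mathbf H=\mathbf H_0+\delta x\,\mathbf B, \tag{1}$$
where $\mathbf H_0$ is diagonal and $\mathbf B$ is banded [3]. The overlaps of an old eigenstate with the new ones form the LDOS. Wigner proposed to compute it by treating $\mathbf B$ as a banded random matrix (the WBRM model) [2].

Cohen and Kottos [1] tested this proposal by giving random signs to the off-diagonal elements of a physical $\mathbf B$. They found that this *effective* WBRM model reproduces the first-order tails of the LDOS, and concluded that it cannot be trusted any further. Following [4], they also distinguished a scale $\delta x_{\rm prt}\propto\hbar$, where perturbation theory ends, from a scale $\delta x_{\rm SC}\propto\hbar^{2/3}$, beyond which detailed QCC is guaranteed. Later work [5,6,7] supports this picture by numerical and heuristic arguments. Three questions arise:

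1. What is the LDOS of the effective model?
2. Which features does it get right, and can it be exact for some system?
3. Where does detailed QCC begin?

Theorem 1 answers the first question. Our main result, Theorem 4, shows that no smooth weakly mixing system is described exactly by its effective model. Theorems 2 and 3 identify what the model does capture. This includes the core, so the conclusion of [1] needs an exception. Theorem 5 lowers the sufficient condition for detailed QCC from $\delta x\gg\hbar^{2/3}$ to $\delta x\gg\hbar$, which is optimal.

Several ingredients are known. The physical profile, Eq. (8) below, is the dephasing representation [8]. A rigorous time-domain version for $\delta x\ge\hbar$ is given for the torus in [9], and Theorem 5 is close to that result. The RMT profile obeys Kraichnan's equation [11,12]. In the energy domain this is the self-consistent equation known for ensembles with a *prescribed* band profile, with its Lorentzian and semicircle limits [2,10]. Kraichnan already saw that his equation is inexact for a Gaussian process.

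To our knowledge three things are new: the limit theorem for the sign-randomized *physical* matrix, whose moduli are not known individually; the control of the tails and of their RMT error at arbitrarily small $\delta x$; and the impossibility theorem.

## II. The classical system

We consider
$$\mathcal H_0=\tfrac12P^2+V(Q),\qquad \mathcal H=\mathcal H_0+\delta x\,B(Q),$$
with $V$ and $B$ smooth and real, in dimension $d\ge2$. The configuration space is a closed Riemannian manifold or $\mathbb R^d$. In the latter case $V$ is confining, and $V,B$ obey the usual symbol estimates [13,14].

Fix a regular energy $E$. Angular brackets denote the microcanonical average over the energy surface $\Sigma$. Along the unperturbed motion define
$$f(t)=B(Q(t))-\langle B\rangle,\qquad C(t)=\langle f(0)f(t)\rangle,\qquad A_t=\int_0^tf(s)\,ds .$$
The power spectrum is the measure $S$ with $C(t)=\int e^{i\omega t}S(d\omega)$.

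**Standing assumption.** The flow on $\Sigma$ is weakly mixing, and $B$ is not constant on $\Sigma$.

It follows that the flow is ergodic, that $S$ has no atoms, and that
$$\frac1T\int_0^T|C(t)|\,dt\to0\quad(T\to\infty),\qquad \alpha\equiv\langle\dot f^2\rangle=-C''(0)>0. \tag{2}$$
Free motion on a negatively curved manifold, with any non-constant $B$, is an example.

## III. The quantized system

Let $|m\rangle$ be an orthonormal eigenbasis of $\mathcal H_0$, with energies $E_m$. Define the windows $I_L=\{m:|E_m-E|\le L\hbar\}$. We use two standard results.

**(S1)** *Symbol calculus and Egorov's theorem* [13]. For $\chi\in C_c^\infty$, $\chi(\mathcal H_0)$ is a pseudodifferential operator. Up to $O(\hbar)$, products of such localized operators correspond to products of symbols. Heisenberg evolution over bounded times corresponds to the classical flow.

**(S2)** *Weyl law and quantum ergodicity* [14]. For each $L>0$ we have $|I_L|\asymp\hbar^{1-d}$, and for each smooth compactly supported symbol $a$,
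$$\hbar^{d-1}\sum_{m\in I_L}\big|\langle m|{\rm Op}(a)|m\rangle-\langle a\rangle\big|\to0 .$$

As in a numerical diagonalization, the matrices in (1) are restricted to the levels $E_n\le E_*$, for some fixed $E_*>E$. Put $\mathbf b=\mathbf B-\langle B\rangle$. By (S1) there is a constant $\beta\ge\max_\Sigma|f|$ with
$$\|\mathbf b\|\le\beta,\qquad \|[\mathbf H_0,\mathbf b]\|\le\beta\hbar . \tag{3}$$
The effective WBRM model replaces $\mathbf b$ by the matrix $\mathbf X$ with elements $s_{nl}b_{nl}$. Here $s_{nn}=1$, and the $s_{nl}=s_{ln}$ with $n<l$ are independent fair signs. The average over signs is written $\mathbb E$.

A family of numbers $\eta_m\ge0$, bounded uniformly in $m$ and $\hbar$, is called **negligible** if $\hbar^{d-1}\sum_{m\in I_L}\eta_m\to0$ for every $L$. Sums and square roots of negligible families are negligible.

## IV. Definition of the LDOS profiles

Let $|n(x)\rangle$ and $E_n(x)$ be the eigenstates and eigenvalues of (1), and set
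$$\lambda=\delta x/\hbar .$$
We use the energy form of the LDOS, with the mean drift removed and in frequency units:
$$P_m=\sum_n|\langle n(x)|m\rangle|^2\,\delta_{\omega_n},\qquad \hbar\omega_n=E_n(x)-E_m-\delta x\langle B\rangle . \tag{4}$$
The same definition in the effective model gives $P_m^{\rm RMT}$. The classical profile of [1] is the distribution of $\lambda f$.

Write $\mathbf b(t)=e^{it\mathbf H_0/\hbar}\,\mathbf b\,e^{-it\mathbf H_0/\hbar}$ and
$$M_k(t_1,\dots,t_k)=\langle m|\mathbf b(t_1)\cdots\mathbf b(t_k)|m\rangle . \tag{5}$$
The Fourier transform $\hat P_m(t)=\int e^{i\omega t}P_m(d\omega)$ equals $\langle m|e^{it[(\mathbf H_0-E_m)/\hbar+\lambda\mathbf b]}|m\rangle$. Let $\Delta_k(t)=\{0<t_1<\dots<t_k<t\}$. For $t\ge0$ the Dyson series gives
$$\hat P_m(t)=\sum_{k\ge0}(i\lambda)^k\int_{\Delta_k(t)}M_k(t_1,\dots,t_k), \tag{6}$$
$$\hat P_m''(t)=-\lambda^2\sum_{k\ge0}(i\lambda)^k\int_{\Delta_k(t)}M_{k+2}(0,t_1,\dots,t_k,t). \tag{7}$$
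Equation (7) follows from (6) for any functions $M_k$ that are invariant under a common shift of the times. One derivative pins the last time and, after a shift, the other pins the first. Negative $t$ is obtained by complex conjugation.

The same formulas hold for $P_m^{\rm RMT}$, with $M_k^{\rm RMT}$ built from $\mathbf X$.

## V. The two limiting profiles

Let $\mathrm{NC}(k)$ be the set of non-crossing pairings of $\{1,\dots,k\}$, which is empty for odd $k$. Define
$$M_k^{\rm cl}=\langle f(t_1)\cdots f(t_k)\rangle,\qquad N_k=\sum_{\pi\in{\rm NC}(k)}\ \prod_{\{i,j\}\in\pi}C(t_i-t_j).$$
Substituting these for $M_k$ in (6) defines two functions, $\hat\mu_\lambda(t)$ and $\hat\nu_\lambda(t)$ respectively. Both are entire in $\lambda$. The first is
$$\hat\mu_\lambda(t)=\big\langle e^{i\lambda A_t}\big\rangle . \tag{8}$$
For the second, decompose a pairing according to the partner of the last time. This gives Kraichnan's equation
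$$\hat\nu_\lambda'(t)=-\lambda^2\int_0^tC(s)\,\hat\nu_\lambda(s)\,\hat\nu_\lambda(t-s)\,ds,\qquad \hat\nu_\lambda(0)=1. \tag{9}$$

**Theorem 1.** *Fix $T$, and take suprema over all real $\lambda\ne0$ and all $|t|\le T/\max(1,|\lambda|)$. The following families are negligible:*
$$\sup\Big(|\hat P_m-\hat\mu_\lambda|+\lambda^{-2}|\hat P_m''-\hat\mu_\lambda''|\Big),$$
$$\sup\ \mathbb E\Big(|\hat P^{\rm RMT}_m-\hat\nu_\lambda|+\lambda^{-2}\big|(\hat P_m^{\rm RMT})''-\hat\nu_\lambda''\big|\Big).$$

By Lévy's continuity theorem, $\hat\mu_\lambda$ and $\hat\nu_\lambda$ are therefore the transforms of probability distributions $\mu_\lambda$ and $\nu_\lambda$. Expanding (7) to order $t^2$ gives their first moments, which we need later:
$$\begin{array}{c|ccc} &\text{second}&\text{third}&\text{fourth}\\ \hline \mu_\lambda&\lambda^2C(0)&\lambda^3\langle f^3\rangle&\lambda^4\langle f^4\rangle+\lambda^2\alpha\\ \nu_\lambda&\lambda^2C(0)&0&2\lambda^4C(0)^2+\lambda^2\alpha\end{array} \tag{10}$$

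The derivation shows that countably many error terms are negligible. By a diagonal argument they all tend to zero on a single set of states. This set does not depend on $\delta x$, and it fills a fraction $1-o(1)$ of $I_1$. We call these states *typical*. In later sections $m$ is typical and distributions converge weakly. For the effective model, convergence is in probability over the signs.

The rest of this section proves Theorem 1. Time arguments range over a fixed bounded interval, and all estimates are uniform in them.

**Step 1: $|M_k-M_k^{\rm cl}|$ is negligible.** Choose $\chi$ equal to one near $E$ and supported below $E_*$. For $m\in I_L$, (3) implies that every vector $v=\mathbf b(t_j)\cdots\mathbf b(t_k)|m\rangle$ satisfies $\|(\mathcal H_0-E)v\|=O(\hbar)$. At a cost $O(\hbar)$ we may thus replace each $\mathbf b$ in (5) by $\chi(\mathcal H_0)(B-\langle B\rangle)\chi(\mathcal H_0)$.

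By (S1) the product then has a symbol equal to $f(t_1)\cdots f(t_k)$ on $\Sigma$, and (S2) applies. By (3), $M_k$ is uniformly Lipschitz in the times, so a finite net gives uniformity.

In particular, put $\omega_{lm}=(E_l-E_m)/\hbar$ and
$$C_m(t)=M_2(0,t)=\sum_l|b_{lm}|^2e^{i\omega_{lm}t}.$$
Then $\theta_m=\sup_t|C_m(t)-C(t)|$ is negligible.

**Step 2: $\eta_m=\max_l|b_{lm}|$ is negligible.** The maximum includes $l=m$. The underlying idea is that of quantum weak mixing [15]. Since the Fejér kernel is positive, for any $T'>0$,
$$|b_{lm}|^2\le\frac1{T'}\int_{-T'}^{T'}\Big(1-\frac{|t|}{T'}\Big)e^{-i\omega_{lm}t}C_m(t)\,dt\le\frac2{T'}\int_0^{T'}|C|\,dt+2\sup_{|t|\le T'}|C_m-C| .$$
The last term is negligible. The one before it is arbitrarily small for large $T'$, by (2).

**Step 3: negligibility propagates.** Define $(W\zeta)_m=\beta^{-2}\sum_l|b_{ml}|^2\zeta_l$. The matrix $W$ is symmetric, with row sums at most one. By (3), $\sum_lW_{ml}\,\omega_{lm}^2\le1$. Hence
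$$\sum_{m\in I_L}(W\zeta)_m\le\sum_{l\in I_{L+L'}}\zeta_l+\frac{|I_L|\,\sup\zeta}{L'^2}.$$
Let $\hbar\to0$ and then $L'\to\infty$. We find that if $\zeta$ is negligible, so is $W\zeta$, and so is every $W^j\zeta$.

**Step 4: $|\mathbb E M_k^{\rm RMT}-N_k|$ is negligible.** Expand in closed walks $m=n_0,n_1,\dots,n_k=m$:
$$M_k^{\rm RMT}=\sum\ \prod_{j=1}^k s_{n_{j-1}n_j}\,b_{n_{j-1}n_j}\,e^{i\omega_{n_{j-1}n_j}t_j}.$$
A walk survives the average only if it uses every non-loop edge an even number of times. Group the walks by their shape, meaning the pattern of coincidences among the $n_j$. There are finitely many shapes. In each, the edges by which new vertices are first reached form a tree rooted at $m$. Let it have $e$ edges. Each of them is used at least twice.

Suppose $2e<k$. Then there is a step beyond these two uses of each tree edge. Bound its weight by $\eta$ at its starting vertex, whose depth in the tree we call $j$. Bound any other extra step by $\beta$. Summing over the vertices from the leaves inwards gives at most $\beta^{k-1}(W^j\eta)_m$. This is negligible by Steps 2 and 3.

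Suppose $2e=k$. Then the walk is the contour of a plane tree, and these shapes correspond bijectively to ${\rm NC}(k)$. We may drop the requirement that the vertices be distinct. Indeed, if a vertex equals an earlier one, its index is not summed, and the edge to its parent $p$ has weight at most $\beta\eta_p$. The error is again bounded by terms $\beta^{k-1}(W^j\eta)_m$.

Now sum over a leaf with parent $p$, entered at time $t_a$ and left at time $t_b$. The result is $C_p(t_b-t_a)$. Replacing it by $C(t_b-t_a)$ costs at most $\beta^{k-2}(W^j\theta)_m$, where $j$ is the depth of $p$. Removing the leaves one by one yields $N_k$.

**Step 5: fluctuations.** The quantity $|M_k^{\rm RMT}|^2$ is the same kind of sum, over walks of length $2k$ with times $t_1,\dots,t_k,t_k,\dots,t_1$ and with the condition $n_k=m$. This condition only selects shapes, so Step 4 applies. The surviving contours are concatenations of two contours of length $k$, and they sum to $N_k^2$. Therefore $\mathbb E|M_k^{\rm RMT}-N_k|^2$ is negligible.

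**Step 6: summation.** The $2k$ steps of any walk contributing to $\mathbb E|M_k^{\rm RMT}|^2$ can be partitioned into single loops and pairs of steps that use the same edge. There are at most $4^k(2k-1)!!\le8^kk!$ partitions into singletons and pairs.

For a fixed partition, only the first step of a pair has a free endpoint, and its sum is at most $\beta^2$. Each loop contributes at most $\beta$. Thus
$$\big(\mathbb E|M_k^{\rm RMT}|^2\big)^{1/2}\le(3\beta)^k\sqrt{k!}\,. \tag{11}$$
The same bound holds for $|M_k|$, $|M_k^{\rm cl}|$ and $|N_k|$.

Let $\epsilon_k(m)$ be the error in Step 1, or the root-mean-square error in Step 5, maximized over the times. By (6) and (7), each quantity in the theorem is at most $\sum_k(\epsilon_k+\epsilon_{k+2})T^k/k!$. Every term is negligible, and by (11) the series converges uniformly. ∎

## VI. The core-tail regime

We first consider $\delta x\ll\hbar$. No lower bound on $\delta x$ is imposed, so the standard perturbative regime is included.

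**Theorem 2.** *Let $\lambda\to0$ at any rate as $\hbar\to0$.*

*(a) Both $\lambda^{-2}\omega^2P_m$ and $\lambda^{-2}\omega^2P_m^{\rm RMT}$ converge to $S$.*

*(b) For each $\epsilon>0$, both profiles give probability $1-o(1)$ to the region $|\omega|\le\epsilon|\lambda|$.*

*(c) For each $t$,*
$$\lambda^{-3}\int e^{i\omega t}\omega^2\,(P_m-P_m^{\rm RMT})(d\omega)\to iG(t),\qquad G(t)=\int_0^t\langle f(0)f(s)f(t)\rangle\,ds .$$

Part (a) says that the tails are $\lambda^2S(d\omega)/\omega^2$, as in first-order theory, however strongly neighboring levels are mixed. This was argued non-rigorously in [4] and observed in [1].

Part (c) gives the leading error of RMT. By stationarity $G$ is real and odd, so the correction is odd in $\omega$: what one tail gains, the other loses. Its first moment is $G'(0)=\langle f^3\rangle$.

*Proof.* The transform of $\lambda^{-2}\omega^2P_m$ is the sum in (7). Its $k=0$ term is $C_m(t)\to C(t)$, and the remainder is $O(\lambda)$ by (11). The same holds in the effective model. This proves (a).

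For (b), and any $\delta>0$,
$$P_m(|\omega|>\epsilon|\lambda|)\le\frac1{\epsilon^2\lambda^2}\int_{|\omega|\le\delta}\omega^2P_m(d\omega)+\frac{\lambda^2\beta^2}{\delta^2}.$$
The upper limit is at most $\epsilon^{-2}S([-\delta,\delta])$, which vanishes as $\delta\to0$. The same argument applies to $P_m^{\rm RMT}$.

For (c), note that $M_2^{\rm RMT}=M_2$ exactly, so the $k=0$ terms cancel. The $k=1$ terms give $iG(t)$, because $M_3\to M_3^{\rm cl}$ and $M_3^{\rm RMT}\to0$. The remainder is $O(\lambda)$. ∎

We turn to the core, which no finite order of perturbation theory describes.

**Theorem 3.** *Suppose that $C$ is integrable and $\sigma^2=\int_{-\infty}^\infty C\,dt>0$. As $\lambda\to0$, the distribution of $\omega/\lambda^2$ under $\nu_\lambda$ tends to the Lorentzian of half-width $\sigma^2/2$. The same holds under $\mu_\lambda$ if and only if $A_t/\sqrt t$ tends in distribution to a centered Gaussian of variance $\sigma^2$.*

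*Proof.* Put $g(\tau)=\hat\nu_\lambda(\tau/\lambda^2)$, so that $|g|\le1$. By (9),
$$g'(\tau)=-\int_0^{\tau/\lambda^2}C(s)\,g(\lambda^2s)\,g(\tau-\lambda^2s)\,ds .$$
These functions are uniformly Lipschitz. By dominated convergence every locally uniform limit solves $g'=-\sigma^2g/2$ with $g(0)=1$. Hence $g\to e^{-\sigma^2\tau/2}$.

For the physical profile, take $\lambda>0$ and $t=\tau/\lambda^2$. Then $\hat\mu_\lambda(t)=\langle\exp(i\sqrt\tau\,A_t/\sqrt t)\rangle$, and Lévy's theorem gives the equivalence. Negative $\lambda$ follows by conjugation. ∎

The link between Gaussian action fluctuations and golden-rule decay is familiar from fidelity studies [16]. For free motion in negative curvature, $C$ is integrable and the central limit theorem holds [17]. So, when $\sigma^2>0$, RMT gives the correct core there, with half-width $\delta x^2\sigma^2/2\hbar$ in energy. By Theorem 1 this applies to the actual eigenstates whenever $\lambda\to0$ sufficiently slowly with $\hbar$.

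## VII. The non-perturbative regime

Now keep $\lambda$ fixed, and let $\Lambda=\{\lambda\in\mathbb R:\mu_\lambda=\nu_\lambda\}$. By Theorem 1, these are exactly the values at which the effective model gives the correct limiting LDOS.

**Theorem 4.** *For every system that satisfies the standing assumption, $\Lambda$ has no accumulation point. If the system is real-analytic, $\Lambda$ is finite. If $\langle f^3\rangle\ne0$ or $\langle f^4\rangle\ne2C(0)^2$, then $\Lambda=\{0\}$.*

The last statement follows from (10). The first does not, since $f$ can have a semicircle distribution. This happens, for instance, for a uniform field $B=Q_1$ in a planar well whose classically allowed region is a disc.

Nor is the theorem a formal consequence of non-commutativity. For $C(t)=e^{-|t|}$ there is a classical stationary Markov process whose time-ordered moments are exactly $N_k$ [18]. For that process (9) is exact. The proof must therefore use the smoothness of Hamiltonian motion.

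The idea is to continue to imaginary coupling, $\lambda=-i\kappa$ with $\kappa\to\infty$. A smooth flow falls short of its leading exponential growth by at most a power of $\kappa$. We show that the RMT solution falls short by a stretched exponential.

*Proof.* Rescale so that $C(0)=1$. By (2) we can fix $T\in(0,1]$ such that
$$\tfrac12\le1-\tfrac\alpha2s^2\le C(s)\le1-\tfrac\alpha4s^2,\qquad 0\le s\le T. \tag{12}$$
Put $R(t)=\hat\nu_{-i\kappa}(t)$. On $[0,T]$ all terms of its series are nonnegative, and
$$R'=\kappa^2\,(CR)*R,\qquad R(0)=1, \tag{13}$$
where $*$ is convolution over $[0,t]$. Below, $c,c',\gamma$ denote positive constants independent of $\kappa$.

**Step 1: short times.** Let $R_0$ be the solution for $C\equiv1$. Counting pairings gives
$$R_0(t)=\sum_k\frac{(\kappa t)^{2k}}{k!\,(k+1)!}=\frac{I_1(2\kappa t)}{\kappa t}\asymp\frac{e^{2\kappa t}}{(1+\kappa t)^{3/2}},$$
where $I_1$ is the modified Bessel function. The Laplace transform $g(p)$ of $R_0$ satisfies $pg-1=\kappa^2g^2$, and $g(2\kappa)=1/\kappa$.

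By (12), each pairing obeys $1\ge\prod C(t_i-t_j)\ge1-\frac\alpha2\sum(t_i-t_j)^2$. Hence
$$R_0\ge R\ge R_0-\tfrac\alpha2R_1,$$
where $R_1$ is the derivative, at $\varepsilon=0$, of the solution for the kernel $1+\varepsilon s^2$.

Linearizing (13), the transform $g_1$ of $R_1$ satisfies $(p-2\kappa^2g)g_1=\kappa^2gg''$. Differentiating the equation for $g$ gives $(p-2\kappa^2g)g'=-g$. Thus $g_1=-\kappa^2g'g''$, that is,
$$R_1=\kappa^2(tR_0)*(t^2R_0)\le c\,\kappa^{-1}e^{2\kappa t}\int_0^ts^{-1/2}(t-s)^{1/2}ds=c'\kappa^{-1}t\,e^{2\kappa t}.$$
Therefore $R_1/R_0\le c\,(\kappa^{-1}t+\kappa^{1/2}t^{5/2})$. For a small fixed $a>0$ and all large $\kappa$, we obtain
$$R(t)\ge\tfrac12R_0(t)\qquad\text{for }0\le t\le t_\kappa\equiv a\kappa^{-1/5}. \tag{14}$$

**Step 2: the leading growth.** Keeping only the pairings in which no pair straddles the time $t$ gives $R(t+t')\ge R(t)R(t')$ for $t+t'\le T$. Divide $[0,t]$ into $n=\lceil t/t_\kappa\rceil=O(\kappa^{1/5})$ equal parts and use (14). Then
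$$e^{2\kappa t}(c\kappa^{-3/2})^n\le R(t)\le c'e^{2\kappa t},$$
and so
$$\kappa^{-1}\log R(t)\to2t\qquad(0<t\le T). \tag{15}$$

**Step 3: the deficit.** Define
$$Z(p)=\int_0^Te^{-pt}R\,dt,\qquad Z_C(p)=\int_0^Te^{-pt}CR\,dt .$$
The function $Z$ decreases continuously from $\infty$ to $0$ on the real line, and $Z(2\kappa)\le g(2\kappa)=1/\kappa$. Hence there is a $p\le2\kappa$ with $Z(p)=1/\kappa$.

Multiply (13) by $e^{-pt}$ and integrate over $[0,T]$. By positivity,
$$pZ-1\le e^{-pT}R(T)-1+pZ\le\kappa^2Z_CZ .$$
With $Z=1/\kappa$ this becomes
$$p\le\kappa+\kappa^2Z_C=2\kappa-\kappa^2\int_0^T(1-C)\,e^{-pt}R\,dt .$$
By (12), (14) and $p\le2\kappa$, the subtracted term is at least
$$c\,\kappa^2\int_{1/\kappa}^{t_\kappa}t^2(\kappa t)^{-3/2}dt\ge\gamma\kappa^{1/5}.$$
Since $Z$ is decreasing, we conclude that for large $\kappa$
$$\int_0^Te^{-2\kappa t+\gamma\kappa^{1/5}t}\,R(t)\,dt\le\frac1\kappa . \tag{16}$$

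**Step 4: the contradiction.** Suppose $\Lambda$ has an accumulation point. For each $t$ the entire functions $\hat\mu_\lambda(t)$ and $\hat\nu_\lambda(t)$ then coincide, so $R(t)=\langle e^{\kappa A_t}\rangle$.

The microcanonical measure has a smooth positive density on the compact $(2d-1)$-dimensional surface $\Sigma$. Hence (15) implies $\max_\Sigma A_t=2t$. The function $A_t$ is Lipschitz on $\Sigma$, uniformly for $t\le T$. Integrating over a ball of radius $1/\kappa$ around its maximum gives
$$R(t)\ge c\,\kappa^{1-2d}e^{2\kappa t}.$$
The interval $[T/2,T]$ then contributes at least $c'\kappa^{1-2d}e^{\gamma\kappa^{1/5}T/2}$ to the left side of (16). This is impossible for large $\kappa$.

**Step 5: analytic systems.** Write $\hat\mu_\lambda-\hat\nu_\lambda=\sum_k(i\lambda)^kD_k(t)$, where $D_k(t)=O(t^k)$. We have shown that some $D_k$ is not identically zero. In a real-analytic system $D_k$ is analytic, so $D_k^{(j)}(0)\ne0$ for some $j$. The $j$th derivative of $\hat\mu_\lambda-\hat\nu_\lambda$ at $t=0$ is then a nonzero polynomial in $\lambda$, and it vanishes on $\Lambda$. ∎

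Changing the band profile cannot repair the model. Suppose (9), with another kernel in place of $C$, reproduced $\hat\mu_\lambda$ on a set of $\lambda$ with an accumulation point. The terms of order $\lambda^2$ would force that kernel to be $C$, and Theorem 4 would apply.

## VIII. The semiclassical regime

By detailed QCC we mean that the distribution of $\omega/\lambda$ under $P_m$ converges to the distribution of $f$.

**Theorem 5.** *Detailed QCC holds if and only if $|\delta x|/\hbar\to\infty$. In that limit the distribution of $\omega/\lambda$ under $P_m^{\rm RMT}$ tends to the semicircle of radius $2\sqrt{C(0)}$.*

*Proof.* Theorem 1 covers $t=s/\lambda$ for bounded $s$. By stationarity we may center the interval of integration in (8) at zero. The midpoint rule then gives
$$\big|\hat\mu_\lambda(s/\lambda)-\langle e^{isf}\rangle\big|\le\frac{|s|^3\max|\ddot f|}{24\,\lambda^2}. \tag{17}$$
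This proves sufficiency. In the series for $\hat\nu_\lambda(s/\lambda)$ every factor $C$ tends to $C(0)$, which leaves the Catalan moments of the semicircle.

Conversely, suppose $\lambda\to\lambda_0$ along a subsequence. If $\lambda_0=0$, then $\omega/\lambda$ concentrates at zero by Theorem 2(b), whereas $f$ is not constant. Otherwise $P_m\to\mu_{\lambda_0}$. By (10), its fourth moment exceeds the classical value by $\lambda_0^2\alpha>0$. ∎

For smooth systems, and in this sense of convergence, there is therefore no separate regime between $\delta x\sim\hbar$ and $\delta x\sim\hbar^{2/3}$.

The bound (17) is small for $|s|\ll|\lambda|^{2/3}$. So $\mu_\lambda$ agrees with the classical profile down to an energy resolution $(\hbar^2|\delta x|)^{1/3}$. This resolution is of order $\hbar^{2/3}$ only when $\delta x$ is of order one.

## IX. Restricted QCC

Restricted QCC is the agreement of the quantal and classical variances [1]. According to (10), the physical profile $\mu_\lambda$ agrees with the classical one in the third moment as well, and first departs from it in the fourth. The RMT profile keeps the variance but has no skewness.

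For the quartic well of [1], the skewness is strictly positive at every energy. There $B=Q_1^2Q_2^2$ and $V=\frac12(Q_1^2+Q_2^2)+B$. In two dimensions the microcanonical distribution of $Q$ is uniform on $\{V\le E\}$. In one quadrant put $Q_{1,2}=\sqrt u\,e^{\pm s}$. Then $dQ_1dQ_2=du\,ds$ and $V=u\cosh2s+u^2$, so the density of $u$ is proportional to ${\rm arccosh}(E/u-u)$.

It follows that $B=u^2$ has a strictly decreasing density on its range. By Khinchin's representation, $B$ is distributed as $UY$, where $U$ is uniform on $[0,1]$ and $Y>0$ is independent of $U$ and not constant. Writing $y_j$ for the moments of $Y$,
$$\langle f^3\rangle=\tfrac14\,(y_3-2y_1y_2+y_1^3)=\tfrac14\big\langle Y(Y-y_1)^2\big\rangle>0 .$$

This well has small regular islands, so our theorems apply to it only under the idealization, made also in [1], that these can be ignored. Under that idealization, Theorem 4 gives $\Lambda=\{0\}$. For $\delta x>0$, Theorem 2(c) gives a net transfer of weight from the left tail to the right tail. This is the sign of the asymmetry that was attributed in [1] to destructive and constructive interference.

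Some questions remain open. We obtain no rate of convergence in $\hbar$, and we do not resolve individual levels. In particular, we neither derive the scale $\delta x\sim\hbar^{(1+d)/2}$ at which the core first forms, nor prove the Lorentzian shape all the way down to it. We also do not know whether $\Lambda$ can contain an isolated nonzero point.
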